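\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\cc}{\mathbf c}
\newcommand{\Et}{\mathcal E_{\rm tot}}

\begin{document}
\title[Partial regularity for the 3D nonlocal AGG model]{Partial regularity and convergence to equilibrium for the three-dimensional Abels--Garcke--Gr\"un model with nonlocal free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
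We study the nonlocal Abels--Garcke--Gr\"un system for two viscous incompressible fluids in a bounded three-dimensional domain, with logarithmic potential, constant mobility, and arbitrary ratios of densities and viscosities. We first show that every weak solution is strictly separated from the pure phases at positive times, is strong outside a bounded set of times of zero $\frac12$-dimensional Hausdorff measure, and converges to a single equilibrium. We then prove a Caffarelli--Kohn--Nirenberg theorem: all finite-energy data admit a global suitable weak solution, and the interior singular set of such a solution has zero one-dimensional parabolic measure. Finally, at a Type~I singularity the blow-up limits are singular solutions of the constant-coefficient Navier--Stokes equations. As a consequence, the Escauriaza--Seregin--\v Sver\'ak criterion holds for the mixture. The density and the viscosity are not known a priori to be continuous. The main tool is a local energy inequality without pressure, whose constants depend on the density only through its upper and lower bounds.
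\end{abstract}
\maketitle

\section{Introduction and main results}

Abels, Garcke and Gr\"un \cite{AGG} derived a thermodynamically consistent diffuse interface model (AGG) for two incompressible fluids of different densities. It couples the Navier--Stokes equations for the volume averaged velocity $u$ to a Cahn--Hilliard equation for the phase field $\phi\in[-1,1]$. For the Ginzburg--Landau free energy, weak solutions were constructed in \cite{ADG}, and their regularization and stabilization were proved in \cite{AGGi}. Statistical mechanics leads instead to the nonlocal free energy of Giacomin and Lebowitz \cite{GL},
\[
\mathcal E(\phi)=\int_\Omega F(\phi)-\frac12\int_\Omega (J*\phi)\phi,\qquad (J*\phi)(x)=\int_\Omega J(x-y)\phi(y)\,dy,
\]
whose prototype entropy is $F(s)=\frac\alpha2[(1+s)\ln(1+s)+(1-s)\ln(1-s)]$. With unit mobility, the nonlocal AGG system is
\begin{equation}\label{sys}
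\begin{cases}
\partial_t(\rho u)+\dv(u\otimes M)-\dv(\nu(\phi)Du)+\nabla\Pi=\mu\nabla\phi,\qquad \dv u=0,\\
\partial_t\phi+u\cdot\nabla\phi=\Delta\mu,\qquad \mu=F'(\phi)-J*\phi,
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$. Here $Du$ is the symmetric gradient, and the density and the mass flux are
\[
\rho=\frac{\rho_1+\rho_2}2+\kappa\phi,\qquad M=\rho u-\kappa\nabla\mu,\qquad \kappa=\frac{\rho_1-\rho_2}2,
\]
so that $\partial_t\rho+\dv M=0$. We impose $u=0$ and $\partial_n\mu=0$ on $\partial\Omega$, and $(u,\phi)|_{t=0}=(u_0,\phi_0)$.

Frigeri \cite{Fr} proved the existence of weak solutions to \eqref{sys} in two and three dimensions. In two dimensions, Gal, Giorgini, Grasselli and Poiatti \cite{GGGP} constructed global strong solutions, and showed that every weak solution regularizes and converges to an equilibrium. They pointed out that their framework is unlikely to reach dimension three, because it does not control $(\nabla\mu\cdot\nabla)u$ in $L^2$. In three dimensions, strict separation for the nonlocal Cahn--Hilliard equation is due to Poiatti \cite{Po} (see also Giorgini \cite{Gi}). Poiatti and Signori \cite{PS} developed the regularity theory for a prescribed drift in the Serrin class $L^4_tL^6_x$. Hurm, Knopf and Poiatti \cite{HKP} obtained local strong solutions for matched densities. We know of no regularity result for weak solutions of \eqref{sys} in three dimensions.

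For $J=0$ and constant $\phi_0$, system \eqref{sys} reduces to the Navier--Stokes equations. The natural goal is therefore the theory of Leray \cite{Le}, Scheffer \cite{Sc}, Caffarelli, Kohn and Nirenberg \cite{CKN}, and Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. There are two obstacles. First, the phase equation has second order, and a finite-energy drift is supercritical for it. Thus $\rho$ and $\nu$ are not known to be continuous, whereas in the local model the fourth-order equation makes them H\"older continuous \cite{AGGi}. Second, for $\rho_1\ne\rho_2$ the equation for the pressure contains $\partial_t\dv(\rho u)$, so the pressure is a priori only a distribution in time.

The aim of this paper is to overcome both obstacles, with no smallness condition on the data or on the contrast between the fluids. Our assumptions are the following.
\begin{itemize}
\item[$(H_1)$] $\Omega\subset\R^3$ is a bounded domain with smooth boundary.
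\item[$(H_2)$] $\rho_1,\rho_2>0$, and $\nu\in C^2([-1,1])$ is positive.
\item[$(H_3)$] $J\in W^{2,1}(\R^3)$ is even.
\item[$(H_4)$] $F\in C([-1,1])\cap C^3(-1,1)$, $F(0)=F'(0)=0$, and $F''(s)\ge\alpha/(1-s^2)$ for some $\alpha>0$.
\item[$(H_5)$] $u_0\in L^2_\sigma(\Omega)$, $|\phi_0|\le1$, and the mean value satisfies $|\overline{\phi_0}|<1$.
\end{itemize}
The logarithmic entropy satisfies $(H_4)$. Throughout, we write
\[
b=F'(\phi),\qquad a=F''(\phi),\qquad j=J*\phi,\qquad f=\phi\nabla j .
\]
The bounded force $f$ differs from $\mu\nabla\phi$ by a gradient.

\begin{definition}\label{weak}
A \emph{weak solution} is a pair $(u,\phi)$ on $[0,\infty)$ attaining the initial data, such that for every $T>0$
\[
u\in C_{\rm w}([0,T];L^2_\sigma)\cap L^2(0,T;H^1_{0,\sigma}),\quad
\phi,\ F'(\phi)\in L^2(0,T;H^1),\quad \partial_t\phi\in L^2(0,T;(H^1)'),
\]
and $|\phi|<1$ a.e. We require $\langle\partial_t\phi,\zeta\rangle=(\phi u-\nabla\mu,\nabla\zeta)$ for $\zeta\in H^1$, and that the momentum equation hold against solenoidal fields in $C_c^\infty(\Omega\times(0,\infty))$. Finally, $\Et=\frac12\int\rho|u|^2+\mathcal E(\phi)$ must satisfy
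\begin{equation}\label{EI}
\Et(t)+\int_s^t\!\!\int_\Omega\big(\nu|Du|^2+|\nabla\mu|^2\big)\le\Et(s)
\end{equation}
for $s=0$ and for a.e.\ $s>0$, and for all $t\ge s$. The solution is \emph{strong} on a time interval $I$ if
\[
u\in H^1(I;L^2)\cap L^2(I;H^2),\qquad \mu\in L^\infty(I;W^{1,4})\cap L^6(I;W^{1,6})\cap L^2(I;H^2).
\]
\end{definition}

Our first result concerns all weak solutions and holds up to the boundary.

\begin{theorem}\label{T1}
Assume $(H_1)$--$(H_5)$ and let $(u,\phi)$ be a weak solution.
\begin{itemize}
\item[(i)] For every $\tau>0$ there is $\delta>0$, independent of the velocity, such that $|\phi|\le1-\delta$ for $t\ge\tau$. Moreover, $\nabla\mu\in L^\infty(\tau,\infty;L^2)\cap L^2(\tau,\infty;H^1)\cap L^4(\tau,\infty;L^4)$.
\item[(ii)] There is a bounded, relatively closed set $\Sigma\subset(0,\infty)$ with $\mathcal H^{1/2}(\Sigma)=0$ such that $(u,\phi)$ is strong on every compact interval in $(0,\infty)\setminus\Sigma$.
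\item[(iii)] If $F$ is real analytic in $(-1,1)$, then $(u(t),\phi(t))\to(0,\phi_\infty)$ in $L^2\times C(\overline\Omega)$ as $t\to\infty$, where $F'(\phi_\infty)-J*\phi_\infty$ is constant.
\end{itemize}
\end{theorem}

We call a point of $\Omega\times(0,\infty)$ \emph{regular} if, in some neighborhood of it, $u,\nabla u,\phi,\nabla\phi$ are continuous and $\nabla^2u,\nabla^2\phi,\partial_t\phi\in L^q$ for all $q<\infty$. The other points form the singular set $\mathcal S$. For $X_0=(x_0,t_0)$ let $Q_r=Q_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. We denote by $\mathcal P^1$ the one-dimensional Hausdorff measure built from these cylinders. A weak solution is \emph{suitable} if it satisfies the local energy inequality of Definition \ref{suit}, which holds with equality wherever $u\in L^4_{t,x}$. The main result of the paper is the following.

\begin{theorem}\label{T2}
Assume $(H_1)$--$(H_5)$.
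\begin{itemize}
\item[(i)] There exists a suitable weak solution.
\item[(ii)] Every suitable weak solution satisfies $\mathcal P^1(\mathcal S)=0$. More precisely, for each $\tau>0$ there is $\varepsilon_1>0$ such that a point $X_0\in\Omega\times(\tau,\infty)$ is regular whenever
\begin{equation}\label{crit}
\limsup_{r\to0}\frac1r\iint_{Q_r(X_0)}\big(|\nabla u|^2+|\nabla^2b|^2+|\nabla b|^4\big)\le\varepsilon_1 .
\end{equation}
\end{itemize}
\end{theorem}

The proof rests on three ideas. First, since $\mu$ is bounded, $\nabla\mu$ belongs to the same energy class as $u$. Second, we localize the kinetic energy through a projection onto solenoidal fields that is orthogonal with respect to the weight $\rho$. This removes the pressure. The resulting corrector solves a scalar elliptic equation with coefficient $1/\rho$, and De Giorgi's theorem makes it subcritical for every density ratio. Third, the cancellation used in \cite{CKN} to keep the iteration linear in the local energy is lost for variable density. We replace it by applying the inequality to $u$ minus a constant, on a time window inversely proportional to the local energy. The idea of eliminating the pressure by a local projection comes from Wolf \cite{Wo}, who treated constant density. The compactness step follows Lin \cite{Li}, and the retarded approximation follows \cite{CKN}.

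Our last result says that a Type I singularity of the mixture produces a singularity of a single fluid.

\begin{theorem}\label{T3}
Assume $(H_1)$--$(H_5)$.
\begin{itemize}
\item[(i)] Let $X_0$ be a singular point of a suitable weak solution, with
\begin{equation}\label{typeI}
\limsup_{r\to0}\ \esup_{|t-t_0|<r^2}\frac1r\int_{B_r(x_0)}|u|^2<\infty .
\end{equation}
Then $\phi$ has an essential limit $\phi_*$ at $X_0$. If $r_n\to0$, a subsequence of $r_nu(x_0+r_nx,t_0+r_n^2t)$ converges in $L^2_{\rm loc}(\R^3\times\R)$ to a distributional solution of
\begin{equation}\label{NS}
\rho(\phi_*)\big(\partial_tU+\dv(U\otimes U)\big)-\tfrac12\nu(\phi_*)\Delta U+\nabla P=0,\qquad\dv U=0,
\end{equation}
which is unbounded in every neighborhood of the origin.
\item[(ii)] If a weak solution satisfies $u\in L^\infty(I;L^3(B))$ for a ball $B\subset\Omega$ and an open interval $I\subset(0,\infty)$, then every point of $B\times I$ is regular.
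\end{itemize}
\end{theorem}

\begin{remark}
Theorems \ref{T2} and \ref{T3} concern interior points. We do not estimate the singular set on $\partial\Omega$ beyond Theorem \ref{T1}(ii). Our assumptions on $J$, $\nu$ and $F$ require more smoothness than those of \cite{GGGP}. Theorem \ref{T3}(ii) shows in particular that $\mathcal S\subset\Omega\times\Sigma$.
\end{remark}

\section{Mathematical setting}

We write $\|\cdot\|_q$ for the spatial $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, and $L^pL^q$ for $L^p_tL^q_x$. The spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the closures of the solenoidal test fields in $L^2$ and $H^1$. We denote by $\mathbb P$ the Leray projector, by $\mathbf A$ the Stokes operator, and by $\mathbb P_n$ the projection onto its first $n$ eigenfunctions. Constants $C,c>0$ may depend on the structural data, on $\overline{\phi_0}$ and on the separation constant $\delta$. By $(H_3)$, $j$ is bounded in $W^{2,\infty}$.

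We use the embedding $L^\infty L^2\cap L^2H^1\subset L^{10/3}_{t,x}$ and the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|h\|_3^2\le C\|h\|\|h\|_{H^1},\qquad \|\nabla h\|_4^2\le C\|h\|_\infty\|\nabla h\|_{H^1}.
\end{equation}
If $u\in H^2\cap H^1_{0,\sigma}$ and $\mathbf Au=-\Delta u+\nabla P$ with $\overline P=0$, then by \cite[Lemma 3.1 and Remark 3.2]{GGGP}
\begin{equation}\label{press}
\|P\|_3\le C\|\nabla u\|^{1/2}\|\mathbf Au\|^{1/2}.
\end{equation}
The orthogonal splitting of $L^2(B_R)$ into harmonic functions and $\Delta H^2_0(B_R)$ gives, for $s\le R/2$,
\begin{equation}\label{harm}
\|h\|^2_{L^2(B_s)}\le C(s/R)^3\|h\|_{L^2(B_R)}^2+C_R\|\Delta h\|^2_{H^{-2}(B_R)}.
\end{equation}
We use the De Giorgi--Nash--Moser theorem up to the boundary for conormal problems. For a continuous positive coefficient $a$, we also use the $W^{2,1}_q$ theory of $\partial_t-a\Delta$ \cite{LSU} and the interior $L^q$ gradient estimate for $\partial_t-\dv(a\nabla\,\cdot)$ \cite{Kr}.

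\section{The nonlocal Cahn--Hilliard equation with a finite-energy drift}

For $v\in L^2(0,T;L^2_\sigma)$, consider
\begin{equation}\label{CH}
\partial_t\phi+v\cdot\nabla\phi=\Delta\mu=\dv(a\nabla\phi-\nabla j),\qquad\partial_n\mu=0,\qquad\phi(0)=\phi_0,
\end{equation}
understood as in Definition \ref{weak}. The mean of $\phi$ is conserved. Since $\phi\nabla b$ is a gradient, the chain rule for convex functionals gives
\begin{equation}\label{CHen}
\mathcal E(\phi(t))+\int_s^t\|\nabla\mu\|^2=\mathcal E(\phi(s))+\int_s^t(\phi v,\nabla\mu)=\mathcal E(\phi(s))-\int_s^t(f,v).
\end{equation}
Hence $\int_0^T\|\nabla\mu\|^2\le C+\int_0^T\|v\|^2$. We also have the standard bound $\|F'(\phi)\|_{H^1}\le C(1+\|\nabla\mu\|)$.

We quote the following from \cite[Theorem 2.2]{PS}. If $v\in L^4(0,T;L^6)$, then \eqref{CH} has a unique solution. If also $F'(\phi_0)\in H^1$, then $\partial_t\phi\in L^2L^2$, $\mu\in L^\infty H^1\cap L^2H^2$, and $\partial_n\mu=0$ on $\partial\Omega$.

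The second step of the next proof is the De Giorgi scheme of \cite{Po,Gi}. The first step makes it independent of the drift.

\begin{lemma}\label{sep}
For each $\tau>0$ there is $\delta>0$, independent of $v$ and $T$, such that every solution of \eqref{CH} satisfies $|\phi|\le1-\delta$ for $t\ge\tau$.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $\psi=1-\phi$ from below. We have $a\ge\alpha/(2\psi)$. The drift disappears when we test with a Lipschitz function of $\psi$.

\emph{Step 1.} For $\ell=\ell(t)>0$ set $\Gamma=\ell/(\psi+\ell)$, $I=\int\Gamma$ and $I_1=\int\Gamma(1-\Gamma)$. Then
\[
I'=\frac{\ell'}{\ell}I_1-\int\frac{2\ell}{(\psi+\ell)^3}\big(a|\nabla\psi|^2+\nabla j\cdot\nabla\psi\big).
\]
The bracket is at least $|\nabla\psi|-C\psi$, so $\ell I'\le(\ell'+C)I_1-\int|\nabla\Gamma^2|$. By conservation of mass, $\psi\ge c$ on a set of measure at least $c$. Poincar\'e's inequality therefore gives
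\[
\int|\nabla\Gamma^2|\ge c\int\Gamma^2-C\ell^2=c(I-I_1)-C\ell^2 .
\]
Take $\ell(t)=\ell_1+L(t_1-t)$ with $\ell_1\le1$ and $L$ large. Then $\ell I'\le-cI+C\ell^2$, that is, $(\ell^{-\beta}I)'\le C\ell^{1-\beta}$ with $\beta=c/L<1$. Integration over $(t_1-\tau/2,t_1)$ yields
\begin{equation}\label{small}
|\{\psi(t_1)<\ell_1\}|\le2I(t_1)\le C_\tau\ell_1^\beta\qquad\text{for all }t_1\ge\tau/2 .
\end{equation}

\emph{Step 2.} Let $t_1\ge\tau$ and $\delta\le\min(\tau/4,1/2)$. Use the time variable $s=(t-t_1)/\delta\in(-2,0)$, and put $g_n=(1+2^{-n}-\psi/\delta)_+\le2$. Since $\delta a\ge\alpha/4$ where $g_n>0$, testing with $-g_n$ gives
\[
\frac d{ds}\|g_n\|^2+\frac\alpha4\|\nabla g_n\|^2\le C|\{g_n>0\}|.
\]
Let $Z_n$ be the measure of $\{(x,s):g_n>0,\ s>-1-2^{-n}\}$. A cutoff in $s$ and the embedding into $L^{10/3}$ give $Z_{n+1}\le C\,32^nZ_n^{5/3}$. By \eqref{small}, $Z_0\le C_\tau\delta^\beta$. For small $\delta$ we obtain $Z_n\to0$, so $\psi(t_1)\ge\delta$.
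\end{proof}

\begin{proposition}\label{H2}
If $v\in L^2(0,T;H^1_{0,\sigma})$, every solution of \eqref{CH} satisfies
\[
\esup_{(\tau,T)}\|\nabla\mu\|^2+\int_\tau^T\big(\|\nabla\mu\|_{H^1}^2+\|\nabla\mu\|_4^4\big)\le C_\tau\Big(1+\int_0^T\|\nabla v\|^2\Big),
\]
with $C_\tau$ independent of $T$. In particular, \eqref{CH} holds almost everywhere.
\end{proposition}

\begin{proof}
Suppose first that $v$ is bounded for $t>\tau/2$. By the quoted theorem and Lemma \ref{sep}, $\mu\in H^1L^2\cap L^2H^2$ on $(s,T)$ for each $s>\tau/2$, and
\begin{equation}\label{mueq}
\partial_t\mu+v\cdot\nabla\mu=a\Delta\mu-k,\qquad k=\partial_tj+v\cdot\nabla j .
\end{equation}
Since $\partial_tj$ is the convolution of $\nabla J$ with $\nabla\mu-\phi v$, we have $\|k\|_q\le C(\|v\|_q+\|\nabla\mu\|_q)$. Multiply \eqref{mueq} by $-\Delta\mu$. As $\mu$ is bounded, \eqref{GN} gives
\[
\Big|\int(v\cdot\nabla\mu)\Delta\mu\Big|=\Big|\int\nabla\mu\cdot(\nabla\mu\cdot\nabla)v\Big|\le\|\nabla v\|\|\nabla\mu\|_4^2\le C\|\nabla v\|\|\Delta\mu\|.
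\]
Thus $\ddt\|\nabla\mu\|^2+c\|\Delta\mu\|^2\le C(\|\nabla v\|^2+\|\nabla\mu\|^2)$. Average the initial time over $(\tau/2,\tau)$ and use \eqref{CHen} and \eqref{GN}.

In general, take $v_n\to v$ in $L^2H^1_{0,\sigma}$, with $v_n=v$ for $t<\tau/2$ and $v_n$ bounded afterwards. Let $\phi_n$ be the continuation of $\phi|_{[0,\tau/2]}$ with drift $v_n$. Lemma \ref{sep} applies to $\phi_n$. The difference $\psi=\phi_n-\phi$ solves, with zero boundary flux,
\begin{equation}\label{diff}
\partial_t\psi+v_n\cdot\nabla\psi+(v_n-v)\cdot\nabla\phi=\dv\big(a_n\nabla\psi+(a_n-a)\nabla\phi-\nabla J*\psi\big).
\end{equation}
Test with the truncation of $\psi/\varepsilon$ to $[-1,1]$. The term containing $a_n-a$ is at most $C\int_{\{0<|\psi|<\varepsilon\}}|\nabla\phi||\nabla\psi|$, which vanishes as $\varepsilon\to0$. After integration by parts, the kernel term is at most $C\|J*\psi\|_{W^{2,1}}\le C\|\psi\|_1$. Hence $\ddt\|\psi\|_1\le C\|\psi\|_1+\|v_n-v\|\|\nabla\phi\|$. So $\phi_n\to\phi$, and the estimate passes to the limit.
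\end{proof}

\section{Proof of Theorem \ref{T1}: regularity of weak solutions in time}

Part (i) follows from Lemma \ref{sep}, Proposition \ref{H2} and \eqref{EI}. Note that, by \eqref{CHen}, inequality \eqref{EI} is equivalent to
\begin{equation}\label{kin}
\frac12\int\rho|u|^2(t)+\int_s^t\!\!\int\nu|Du|^2\le\frac12\int\rho|u|^2(s)+\int_s^t(f,u).
\end{equation}

\smallskip\noindent\textbf{The approximate problem.}
Let $t_0>0$ and $u^0\in H^1_{0,\sigma}$. Let $\phi$ solve \eqref{CH} on $[0,t_0]$ with a drift in $L^2H^1_{0,\sigma}$, and suppose that $\mu(t_0)\in H^2$ and $\partial_n\mu(t_0)=0$. We continue $\phi$ to a solution $\phi_n$ of \eqref{CH} with drift
\[
v_n=0\ \text{ on }(t_0,t_0+\tfrac1n),\qquad v_n(t)=\mathbb P_nu_n(t-\tfrac1n)\ \text{ afterwards}.
\]
Here $u_n$ is solenoidal, vanishes on $\partial\Omega$, and solves
\begin{equation}\label{lin}
\rho_n\partial_tu_n+(M_n\cdot\nabla)u_n-\dv(\nu_nDu_n)+\nabla p_n=f_n,\qquad u_n(t_0)=u^0,
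\end{equation}
with $M_n=\rho_nv_n-\kappa\nabla\mu_n$. Thus $\partial_t\rho_n+\dv M_n=0$. Set
\[
y=\|\nabla u\|^2+\|\nabla\mu\|_4^4,
\]
and define $y_n$ likewise.

\begin{lemma}\label{approx}
The approximations exist for all $t\ge t_0$. On bounded intervals, $u_n\in H^1L^2\cap L^2H^2$, $\mu_n\in W^{2,1}_{10/3}$ and $\nabla\mu_n\in L^{10}_{t,x}$. If $t_0\ge\tau$, there is $c_0=c_0(\tau)>0$ such that on
\begin{equation}\label{life}
[t_0,\ t_0+c_0(1+y_n(t_0))^{-2}]
\end{equation}
we have $y_n\le C(1+y_n(t_0))$, and the norms in the definition of a strong solution are bounded independently of $n$.
\end{lemma}

\begin{proof}
We drop the index $n$ and advance in steps of length $1/n$. At each step the drift $v$ is already known and bounded. Since $\phi(t_0)$ is H\"older continuous, the De Giorgi--Nash--Moser theorem shows that $\phi$, and hence $a$, is continuous for $t\ge t_0$. In \eqref{mueq} we have $v\cdot\nabla\mu,\,k\in L^{10/3}_{t,x}$, and $H^2\subset W^{7/5,10/3}$. Maximal regularity gives $\mu\in W^{2,1}_{10/3}$, so $\nabla\mu\in L^{10}_{t,x}$.

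Put $W=1+|v|+|\nabla\mu|$ and $Z=|\nabla\mu|^2\nabla\mu$. Integrating by parts twice, and using that $\nabla\mu$ is tangent to $\partial\Omega$, we find
\[
\int a\Delta\mu\,\dv Z\ge\int a|\nabla\mu|^2|\nabla^2\mu|^2-C\int|\nabla a||\nabla\mu|^3|\nabla^2\mu|-C\int_{\partial\Omega}|\nabla\mu|^4 .
\]
This holds for smooth $\mu$ satisfying the Neumann condition, and extends by density. Multiply \eqref{mueq} by $-\dv Z$. Since $|\nabla a|\le CW$, the trace and Young inequalities give
\begin{equation}\label{L4}
\ddt\|\nabla\mu\|_4^4+c\big\||\nabla\mu|^2\big\|_{H^1}^2\le C\|W\|_6^6 .
\end{equation}
By \eqref{GN}, $\|\nabla\mu\|_6^6\le\varepsilon\||\nabla\mu|^2\|_{H^1}^2+C_\varepsilon\|\nabla\mu\|_4^{12}$.

We solve the linear problem \eqref{lin} by the Galerkin method with Stokes eigenfunctions. Test first with $\mathbf Au=-\Delta u+\nabla P$. As in \cite{GGGP}, use $(\nu\nabla P,\mathbf Au)=-(P\nabla\nu,\mathbf Au)$ to obtain
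\[
\|\mathbf Au\|\le C\big(\|\partial_tu\|+\|W\|_6(\|\nabla u\|_3+\|P\|_3)+1\big).
\]
By \eqref{GN} and \eqref{press}, it follows that $\|\mathbf Au\|\le C(\|\partial_tu\|+\|W\|_6^2\|\nabla u\|+1)$. Next test with $\partial_tu$. The identity $\partial_t\nu=\dv(\nu'\nabla\mu-\nu v)-\nu''\nabla\phi\cdot\nabla\mu$ gives
\[
\Big|\int\partial_t\nu\,|Du|^2\Big|\le C\|W\nabla u\|\big(\|\mathbf Au\|+\|W\nabla u\|\big),
\]
and $\|W\nabla u\|^2\le C\|W\|_6^2\|\nabla u\|\|\mathbf Au\|$. Altogether,
\begin{equation}\label{H1u}
\ddt\int\nu|Du|^2+c\big(\|\partial_tu\|^2+\|\mathbf Au\|^2\big)\le C\|W\|_6^4\|\nabla u\|^2+C .
\end{equation}
Since $W\in L^4L^6$, this produces the solution $u$, which is unique by the energy identity.

Finally, $\|v(t)\|_6\le C\sup_{[t_0,t]}\|\nabla u\|$. Adding \eqref{H1u} to a large multiple of \eqref{L4}, we get
\[
y(t)+c\int_{t_0}^t\big(\|\partial_tu\|^2+\|\mathbf Au\|^2+\|\nabla\mu\|_6^6\big)\le Cy(t_0)+C\int_{t_0}^t\Big(1+\sup_{[t_0,s]}y\Big)^3ds .
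\]
The constants depend on $t_0$ only through $\delta(\tau)$. A continuity argument and Proposition \ref{H2} complete the proof.
\end{proof}

\begin{lemma}\label{limit}
Translate time so that the approximations start at $0$. Let their starting data, which may depend on $n$, converge in $L^2\times L^2$ to data satisfying $(H_5)$. Then, along a subsequence, $u_n,v_n\to u$ and $\phi_n\to\phi$ in $L^2(\Omega\times(0,T))$ for all $T$, and $(u,\phi)$ is a weak solution.
\end{lemma}

\begin{proof}
The pair $(u_n,\phi_n)$ satisfies \eqref{kin} with equality, and $f_n$ is bounded. So $u_n$ and $v_n$ are bounded in $L^\infty L^2\cap L^2H^1$. By \eqref{CHen}, $\phi_n$ and $F'(\phi_n)$ are bounded in $L^2H^1$, and $\partial_t\phi_n$ in $L^2(H^1)'$. Thus $\phi_n\to\phi$ strongly, $|\phi|<1$ a.e., and $F'(\phi_n)\rightharpoonup F'(\phi)$.

Since $u_n\otimes M_n$ is bounded in $L^2L^1$, the derivative $\partial_t\mathbb P(\rho_nu_n)$ is bounded in $L^2(H^3\cap H^1_{0,\sigma})'$. Hence $\mathbb P(\rho_nu_n)\to\mathbb P(\rho u)$ in $C([0,T];(H^1_{0,\sigma})')$, where $u$ is the weak limit of $u_n$. Pairing with $u_n$ gives $\iint\rho_n|u_n|^2\to\iint\rho|u|^2$. So $u_n\to u$ strongly, and then $v_n\to u$ as well.

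We can now pass to the limit in the equations and in \eqref{kin}. The weak continuity of $u$ and its initial value follow from those of $\mathbb P(\rho u)$, because $\rho\in C([0,T];L^2)$ and $\xi\mapsto\mathbb P(\rho\xi)$ is uniformly coercive on $L^2_\sigma$.
\end{proof}

\noindent\textbf{Weak-strong uniqueness.}

\begin{lemma}\label{WS}
Let $(u,\phi)$ be a weak solution satisfying \eqref{EI} with $s=t_0>0$. Let $(U,\tilde\phi)$ be a strictly separated strong solution on $[t_0,t_1]$ with the same value at $t_0$. Then the two solutions coincide on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Set $d=u-U$, $\psi=\phi-\tilde\phi$ and $\vartheta=\mu-\tilde\mu$. By part (i), $u\otimes M\in L^2L^{3/2}$, so $U$ is an admissible test function in the momentum equation. Combine this with \eqref{kin}, with the continuity equation tested by $|U|^2/2$, and with the equation for $U$ tested by $d$. We get
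\begin{multline*}
\frac12\int\rho|d|^2(t)+\int_{t_0}^t\!\!\int\nu|Dd|^2\le\int_{t_0}^t\!\!\int\Big[(f-\tilde f)\cdot d-(\nu-\tilde\nu)DU:Dd\\
-\kappa\psi\,\partial_tU\cdot d-\big((\rho d+\kappa\psi U-\kappa\nabla\vartheta)\cdot\nabla\big)U\cdot d\Big].
\end{multline*}
Integrate the term containing $\nabla\vartheta$ by parts, and use $\|\vartheta\|_3\le C\|\psi\|_3$ and $U\in L^\infty H^1$. The spatial integral on the right is then at most
\[
C\big(1+\|\partial_tU\|+\|U\|_{H^2}\big)\big(\|d\|+\|\psi\|_3\big)\|\nabla d\|.
\]
Next, $\psi$ satisfies an equation of the form \eqref{diff}. Test it with $|\psi|\psi$, moving the derivative off $\tilde\phi$ in the term $d\cdot\nabla\tilde\phi$. This gives
\[
\ddt\|\psi\|_3^3+c\big\|\nabla|\psi|^{3/2}\big\|^2\le C\|\psi\|_3\|d\|_3^2+C\|\nabla\tilde\phi\|_6^2\big\||\psi|^{3/2}\big\|_3^2+C\|\psi\|_3^3 .
\]
By \eqref{GN}, $\ddt\|\psi\|_3^2\le C\|d\|\|\nabla d\|+C(1+\|\nabla\tilde\phi\|_6^4)\|\psi\|_3^2$. The Korn, Young and Gronwall inequalities yield $d=0$ and $\psi=0$.
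\end{proof}

\noindent\textbf{Proof of (ii).}
For a.e.\ $t_0\ge\tau$, inequality \eqref{EI} holds with $s=t_0$, $u(t_0)\in H^1_{0,\sigma}$, and $\mu(t_0)\in H^2$ with $\partial_n\mu(t_0)=0$. By Lemmas \ref{approx}--\ref{WS}, the solution is strong on the interval \eqref{life}.

Let $\Sigma$ be the set of positive times that have no neighborhood on which the solution is strong. Almost every point of $\Sigma$ is isolated from the right in $\Sigma$, and such points are countable. So $|\Sigma|=0$. If $t\in\Sigma$, then $1+y(s)\ge(c_0/(t-s))^{1/2}$ for a.e.\ $s\in(\tau,t)$. Consequently
\[
r^{1/2}\le C\int_{t-r}^t(1+y)\qquad\text{for }0<r<t-\tau .
\]
By (i), $y\in L^1(\tau,\infty)$. Vitali's covering lemma, applied inside open neighborhoods of $\Sigma$ of arbitrarily small measure, gives $\mathcal H^{1/2}(\Sigma)=0$.

For all large $t$, the interval $(t-c_0/8,t)$ contains an admissible $t_0$ with $y(t_0)\le1$. Thus $\Sigma$ is bounded, and $y$ is bounded for large times.

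\smallskip\noindent\textbf{Proof of (iii).}
For large $t$ the energy identity holds and $\phi$ is bounded in $W^{1,4}$, which embeds compactly in $C(\overline\Omega)$. Let $\mathcal D=\|\nabla u\|+\|\nabla\mu\|\in L^2(0,\infty)$. Choose $t_n\to\infty$ with $\mathcal D(t_n)\to0$ and $\phi(t_n)\to\phi_\infty$ uniformly. Then $\phi_\infty$ is an equilibrium and $\Et\downarrow\mathcal E(\phi_\infty)$.

We use the \L ojasiewicz--Simon inequality (see \cite{GG,Po}). It provides $\theta\in(0,\frac12]$ and $\eta>0$ such that
\[
|\mathcal E(\phi)-\mathcal E(\phi_\infty)|^{1-\theta}\le C\|\mu-\overline\mu\|
\]
whenever $\phi\in H^1$, $|\phi|\le1-\delta$, $\overline\phi=\overline{\phi_\infty}$ and $\|\phi-\phi_\infty\|\le\eta$. As long as the last condition holds, $e=\Et-\mathcal E(\phi_\infty)$ satisfies $e^{1-\theta}\le C\mathcal D$ and $e'\le-c\mathcal D^2$. Therefore
\[
\int_{t_n}^t\|\partial_t\phi\|_{(H^1)'}\le C\int_{t_n}^t\mathcal D\le Ce(t_n)^\theta .
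\]
By interpolation with the $H^1$ bound, for large $n$ the trajectory never leaves the $\eta$-ball after $t_n$. It thus converges to $\phi_\infty$. The kinetic energy $\Et-\mathcal E(\phi)$ then tends to zero. \qed

\section{A local energy inequality without pressure}

Fix a ball $B\Subset\Omega$, a cutoff $\chi\in C_c^\infty(B)$ and a vector $\cc\in\R^3$. Put $u_\cc=u-\cc$. In this section norms are taken over $B$. Let $\mathcal K=\curl(-\Delta)^{-1}$ act on fields extended by zero to $\R^3$. This operator is symmetric and bounded from $L^2(B)$ to $H^1(B)$. For $\xi\in L^2_\sigma(B)$ define
\[
\mathcal B\xi=\curl(\chi\mathcal K\xi)=\chi\xi+\mathcal R\xi,\qquad\mathcal R\xi=\nabla\chi\times\mathcal K\xi .
\]
The field $\mathcal B\xi$ is solenoidal and compactly supported in $B$. At each time, let $w\in L^2_\sigma(B)$ be the unique solution of
\begin{equation}\label{defw}
\int_B\rho\,w\cdot\xi=\int_B\rho\,u_\cc\cdot\mathcal B\xi\qquad\text{for all }\xi\in L^2_\sigma(B),
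\end{equation}
and define the corrector $z=w-\chi u_\cc$. For $0<\gamma<1$, introduce the Morrey norm
\[
[z]_\gamma^2=\sup_{x\in B,\ 0<s\le\operatorname{diam}B}s^{-1-2\gamma}\int_{B\cap B_s(x)}|z|^2 .
\]

\begin{lemma}\label{corr}
For $0<\gamma<1$ and $h\in H^1(B)$,
\begin{equation}\label{trace}
\|hz\|\le C[z]_\gamma\|h\|^\gamma\|h\|_{H^1}^{1-\gamma}.
\end{equation}
There is $\gamma\in(0,\frac12)$, depending only on $\rho_1/\rho_2$, such that the corrector satisfies
\begin{equation}\label{zest}
\|w\|+\|\mathcal Rw\|_{H^1}+[z]_\gamma\le C\|u_\cc\|,\qquad\|z\|_{H^1}\le C\big(\|u_\cc\|+\big\||\nabla\rho|\,z\big\|\big).
\end{equation}
If $B=B_1$ and $\chi=1$ on $B_{1/2}$, then for $\theta\le1/4$
\begin{equation}\label{zsm}
\int_{B_\theta}|z|^2\le C\big(\theta^3+\|\nabla\rho\|^2\big)\|u_\cc\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{trace} is a trace inequality of Adams type. Extend $h$ to $\R^3$, and let $h_l$ be its average on dyadic cubes of side $2^{-l}$. The Morrey bound and Poincar\'e's inequality give
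\[
\|h_lz\|\le C[z]_\gamma2^{l(1-\gamma)}\|h\|,\qquad\|(h_{l+1}-h_l)z\|\le C[z]_\gamma2^{-l\gamma}\|h\|_{H^1}.
\]
Sum from the level $l$ at which $2^l\sim\|h\|_{H^1}/\|h\|$.

The bounds for $w$ and $\mathcal Rw$ are immediate. By \eqref{defw},
\[
\rho z=g-\nabla q,\qquad g=\mathcal K(\rho u_\cc\times\nabla\chi),\qquad\|g\|_{H^1}\le C\|u_\cc\|,
\]
for some $q\in H^1(B)$ with zero mean. Since $w\in L^2_\sigma(B)$, the function $q$ solves
\[
\int_B\rho^{-1}\nabla q\cdot\nabla\zeta=\int_B\rho^{-1}g\cdot\nabla\zeta-\int_B(u_\cc\cdot\nabla\chi)\zeta\qquad\text{for all }\zeta\in H^1(B).
\]
The data are $g\in L^6$ and $u_\cc\in L^2$. De Giorgi's theorem gives $\|q\|_{C^\gamma(\overline B)}\le C\|u_\cc\|$ for some $\gamma<1/2$. Test with $\eta^2(q-q(x))$, where $\eta$ is a cutoff for $B_s(x)\subset B_{2s}(x)$. We obtain
\[
\int_{B\cap B_s(x)}|\nabla q|^2\le C\big(s^{1+2\gamma}+s^2+s^{3/2+\gamma}\big)\|u_\cc\|^2 ,
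\]
which bounds $[z]_\gamma$. The $H^1$ estimate follows from the div-curl system
\begin{equation}\label{dc}
\dv z=-u_\cc\cdot\nabla\chi,\qquad\curl z=\rho^{-1}(\curl g-\nabla\rho\times z),\qquad z\cdot n=0\ \text{ on }\partial B .
\end{equation}
Finally, in $B_{1/2}$ both $z$ and $g$ are solenoidal, and $g$ is harmonic. Therefore $\overline\rho\,\Delta z=\curl\curl((\rho-\overline\rho)z)$ there, where $\overline\rho$ is the mean of $\rho$ over $B$. By \eqref{trace}, $\|(\rho-\overline\rho)z\|\le C\|\nabla\rho\|\|u_\cc\|$. Now \eqref{harm} gives \eqref{zsm}.
\end{proof}

Define the energy flux
\begin{equation}\label{flux}
\begin{split}
\mathcal F=\int_B\Big[&\tfrac12|u_\cc|^2M\cdot\nabla\chi^2+u_\cc\cdot(M\cdot\nabla)\mathcal Rw-\chi z\cdot(M\cdot\nabla)u-\tfrac12\partial_t\rho\,|z|^2\\
&+f\cdot\mathcal Bw-\nu Du:\big(u_\cc\otimes\nabla\chi^2+\nabla(\chi z+\mathcal Rw)\big)\Big],
\end{split}
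\end{equation}
where $\partial_t\rho=\kappa(\Delta\mu-u\cdot\nabla\phi)$. For every weak solution, $\mathcal F\in L^1_{\rm loc}(0,\infty)$ by Proposition \ref{H2} and Lemma \ref{corr}. The estimate is written out in \eqref{F1} below.

\begin{definition}\label{suit}
A weak solution is \emph{suitable} if, for all $B$, $\chi$ and $\cc$,
\begin{equation}\label{LEI}
\frac12\ddt\int_B\rho|w|^2+\int_B\nu\chi^2|Du|^2\le\mathcal F\qquad\text{in }\mathcal D'(0,\infty).
\end{equation}
\end{definition}

Both sides are polynomials in $\cc$. So the integrated form of \eqref{LEI} holds between any two times outside a null set that does not depend on $\cc$.

\begin{lemma}\label{ident}
If a weak solution has $u\in L^4(B\times I)$, where $I\Subset(0,\infty)$, then \eqref{LEI} holds with equality in $I$. Equality also holds for the approximations of Lemma \ref{approx}, with $M_n$ and $\partial_t\rho_n=\kappa(\Delta\mu_n-v_n\cdot\nabla\phi_n)$ in \eqref{flux}.
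\end{lemma}

\begin{proof}
In both cases $u,M\in L^4_{t,x}$ and $\partial_t\rho\in L^2_{t,x}$. By the continuity equation, $u_\cc$ satisfies the same linear momentum equation as $u$. Thus $\partial_t(\rho u_\cc)\in L^2(I;H^1_{0,\sigma}(B)')$. Lemma \ref{corr} gives $\mathcal Bw\in L^2H^1_{0,\sigma}$ and $\|z\|_4^2\le C\|u_\cc\|\|z\|_{H^1}$, so $w\in L^4_{t,x}$.

Let $\partial^h$ be the forward difference quotient in time, and let $w^h=w(\cdot+h)$. From \eqref{defw} we get the exact identity
\[
\partial^h\!\int\rho|w|^2=\int\partial^h(\rho u_\cc)\cdot\mathcal B(w+w^h)-\int(\partial^h\rho)\,w\cdot w^h .
\]
Letting $h\to0$, we find
\[
\frac12\ddt\int\rho|w|^2=\int\Big[u_\cc\cdot(M\cdot\nabla)\mathcal Bw-\nu Du:\nabla\mathcal Bw+f\cdot\mathcal Bw-\tfrac12\partial_t\rho\,|w|^2\Big].
\]
Insert $\mathcal Bw=\chi^2u_\cc+\chi z+\mathcal Rw$ and $|w|^2=\chi^2|u_\cc|^2+2\chi u_\cc\cdot z+|z|^2$. Then use $\int\partial_t\rho\,\zeta=\int M\cdot\nabla\zeta$ with $\zeta=\chi^2|u_\cc|^2$ and with $\zeta=\chi u_\cc\cdot z$. This gives \eqref{flux}.
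\end{proof}

\section{Proof of Theorem \ref{T2}: partial regularity}

We write $G=\nabla b$ and $V=(u,G)$. By Proposition \ref{H2}, $V\in L^\infty L^2\cap L^2H^1$ and $G\in L^4_{t,x}$, locally for positive times.

\smallskip\noindent\textbf{Existence of suitable solutions.}
Solve \eqref{CH} with $v=0$, and choose $t_n\to0$ such that $\mu(t_n)\in H^2$ and $\partial_n\mu(t_n)=0$. Start the $n$-th approximation at $t_n$ with $u^0=\mathbb P_nu_0$. Lemma \ref{limit} gives a weak solution. It remains to pass to the limit in the identity of Lemma \ref{ident}, on a time interval $I\Subset(0,\infty)$.

By Proposition \ref{H2} and interpolation, $V_n$ and $v_n$ are bounded in $L^\infty L^2\cap L^2H^1$, and converge in $L^2L^4\cap L^3L^3$. Along a subsequence, $u_n(t)$ and $\rho_n(t)$ converge in $L^2$ for a.e.\ $t$. By \eqref{defw}, so do $w_n(t)$ and $z_n(t)$. Interpolating with \eqref{zest}, we see that $[z_n-z]_{\gamma/2}\to0$ boundedly for a.e.\ $t$. By \eqref{trace} with exponent $\gamma/2$,
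\[
z_n\otimes V_n\to z\otimes V,\qquad z_n\otimes v_n\to z\otimes u\qquad\text{in }L^2(B\times I).
\]
Then \eqref{dc} gives $z_n\to z$ in $L^2H^1$. Since $\|z_n-z\|_4^2\le C\|z_n-z\|_{H^1}$, also $z_n\to z$ in $L^4_{t,x}$.

In each term of \eqref{flux}, the only factor that may fail to converge strongly is $\nabla u_n$ or $\Delta\mu_n$. It occurs linearly and converges weakly in $L^2$. Hence $\mathcal F_n\to\mathcal F$ in distributions. Lower semicontinuity of the dissipation gives \eqref{LEI}, which proves (i).

\smallskip\noindent\textbf{Scaled estimates.}
From now on, $\tau$ is fixed, $r\le1$ and $Q_r\Subset\Omega\times(\tau,\infty)$. Set
\[
A(r)=\esup_{|t-t_0|<r^2}\frac1r\int_{B_r}|V|^2,\qquad E(r)=\frac1r\iint_{Q_r}|\nabla V|^2,\qquad H(r)=\frac1{r^3}\iint_{Q_r}|V|^2,
\]
and
\[
S=H+E+r^2,\qquad Y=A+E+r^2 .
\]
A subscript $u$ or $G$ denotes the contribution of that component.

We rescale $Q_r$ to $Q_1$, replacing $u$ by $ru(x_0+rx,t_0+r^2t)$ and $\phi$ by $\phi(x_0+rx,t_0+r^2t)$. The equations and \eqref{LEI} keep their form, with
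\[
|\nabla j|\le Cr,\qquad|\nabla^2j|\le Cr^2,\qquad|f|\le Cr^3 .
\]
Take $B=B_1$ and a fixed radially nonincreasing $\chi$ that equals $1$ on $B_{1/2}$. Put
\[
m=\|u_\cc\|,\qquad N=\|V\|_{H^1}+|\cc|+r .
\]
Then $m\le CN$, $|M|\le C(|V|+r)$ and $|\nabla\rho|\le C|G|$. Lemma \ref{corr} gives
\[
\big\|(|V|+r)z\big\|\le CmN,\qquad\|z\|_{H^1}\le Cm(1+N),\qquad\|z\|_4^2\le Cm^2(1+N).
\]
In \eqref{flux}, the first two terms are bounded by $Cm\|u_\cc\|_4\|M\|_4$, and the third by $\||M|z\|\|\nabla u\|$. The fourth is bounded by $C\|\Delta\mu\|\|z\|_4^2+C\||u|z\|\||G|z\|$. The last two are bounded by $CN(m+\|z\|_{H^1})$. Hence
\begin{equation}\label{F1}
|\mathcal F|\le CmN+C(m+m^2)N^2 .
\end{equation}

The field $G$ solves $\partial_tG+(u\cdot\nabla)G+(\nabla u)^TG=\nabla(a\Delta\mu)$. Mollify in space and test with $\chi^2$ times the mollified $G$. Since $\nabla u\in L^2$ and $G\in L^4$, the DiPerna--Lions commutator \cite{DL} tends to zero in $L^{4/3}$. We obtain
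\[
\frac12\ddt\|\chi G\|^2=\frac12\int|G|^2u\cdot\nabla\chi^2-\int\chi^2G\cdot(G\cdot\nabla)u-\int a(\Delta b-\Delta j)\dv(\chi^2G).
\]
Since $b$ is bounded, \eqref{GN} gives $\|G\|_4^2\le CN$. Using also $\curl G=0$, we get
\begin{equation}\label{FG}
\ddt\|\chi G\|^2+c\|\chi\nabla G\|^2\le C\big(\|V\|+\|\nabla u\|+r\big)N .
\end{equation}

Now take $\cc=0$, so that $\int_{-1}^1N^2\le CS$. Integrate \eqref{LEI} and \eqref{FG}, averaging the initial time over $(-1,-\frac14)$, and use Korn's inequality for $\chi u$. With all quantities on the right evaluated at radius $r$,
\begin{align}
\esup_{|t|<1/4}\|w\|^2+E_u(r/2)&\le C(HS)^{1/2}+C(A^{1/2}+A)S,\label{Ca}\\
\esup_{|t|<1/4}\|\chi G\|^2+E_G(r/2)&\le C(H+E_u+r^2)^{1/2}S^{1/2}.\label{Cb}
\end{align}
Since $u=w-z$ in $B_{1/2}$, these estimates and \eqref{zsm} give, for $\theta\le1/4$,
\begin{equation}\label{Cc}
A(\theta r)\le C\theta^2A+C\theta^{-1}\big(A^2+(1+A)S\big).
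\end{equation}

\noindent\textbf{Decay of small energy.}

\begin{lemma}\label{decay}
For each $\sigma\in(0,1]$ there are $\theta_\sigma\in(0,\frac14)$ and $\varepsilon_\sigma>0$ such that $Y(r)\le\varepsilon_\sigma$ implies $Y(\theta_\sigma r)\le\theta_\sigma^{2-\sigma}Y(r)$.
\end{lemma}

\begin{proof}
Consider any sequence of suitable solutions and cylinders with the same $\delta$ and with $Y_n(r_n)=\epsilon_n^2\to0$. Rescale the cylinders to $Q_1$, and note that $r_n\le\epsilon_n$. We have $\nabla\phi_n=O(\epsilon_n)$ in $L^\infty L^2$ and $\partial_t\phi_n=O(\epsilon_n)$ in $L^2L^1$. Along a subsequence, $\phi_n$ therefore tends to a constant $\phi_*$ in $L^\infty H^1$. Moreover, $(U_n,\mathsf G_n)=V_n/\epsilon_n$ converges weakly to some $(U,\mathsf G)$ in $L^\infty L^2\cap L^2H^1$.

The fields $\curl(\rho_nU_n)$ are bounded in $L^2L^{3/2}$. By the curl of the momentum equation, their time derivatives are bounded in $L^2H^{-4}$. Also, $(\rho_n-\rho(\phi_*))U_n\to0$ in $L^2$. The Aubin--Lions lemma gives
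\begin{equation}\label{curlconv}
\curl U_n\to\curl U\quad\text{in }L^2H^{-1},\qquad\text{hence}\qquad\Delta(U_n-U)\to0\quad\text{in }L^2H^{-2}.
\end{equation}
Likewise $\mathsf G_n\to\mathsf G$ in $L^2$.

After division by $\epsilon_n$, the quadratic terms and the terms containing $f$ or $j$ vanish in the limit. So $\curl U$ and $\mathsf G$ solve heat equations with constant coefficients. Since $\dv U=0$ and $U\in L^\infty L^2$, it follows that $|U|+|\mathsf G|\le C$ in $Q_{1/2}$.

For $X\in\{A,E,H,Y\}$, write $\widehat X(s)=\limsup_n\epsilon_n^{-2}X_n(sr_n)$. Apply \eqref{harm} to $U_n-U$ at each time and use \eqref{curlconv}. This gives $\widehat H(s)\le Cs^2$. Then \eqref{Ca} at radius $sr_n$ and \eqref{Cb} at radius $sr_n/2$ yield
\[
\widehat E_u(s/2)\le Cs\big(\widehat E(s)+s^2\big)^{1/2},\qquad\widehat E_G(s/4)\le Cs^{1/2}\big(\widehat E(s)+s^2\big)^{3/4}.
\]
Thus $\widehat E(s/4)\le\frac1{32}\widehat E(s)+Cs^2$, and iteration gives $\widehat E(s)\le Cs^2$. By \eqref{Cc}, $\widehat A(\theta s)\le C\theta^2\widehat A(s)+C\theta^{-1}s^2$. Another iteration gives $\widehat Y(s)\le C_\sigma s^{2-\sigma/2}$, with $C_\sigma$ independent of the sequence.

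Choose $\theta_\sigma$ with $C_\sigma\theta_\sigma^{\sigma/2}<1$. If no $\varepsilon_\sigma$ worked, a sequence of counterexamples would contradict this bound.
\end{proof}

\begin{proposition}\label{eps}
There is $\varepsilon_*>0$ such that $X_0$ is regular whenever $Y(r)\le\varepsilon_*$ for some admissible $r$.
\end{proposition}

\begin{proof}
At any center in $Q_{r/2}(X_0)$, the quantity $Y$ at radius $r/2$ is at most $2\varepsilon_*$. Iterate Lemma \ref{decay}, first with $\sigma=1$ and then with arbitrary $\sigma$. We get $Y(s)\le C_\sigma s^{2-\sigma}$ uniformly at these centers. All statements below are local in $Q_{r/2}(X_0)$.

The spatial averages of $|V|$ on balls of radius $s$ are at most $Cs^{-\sigma/2}$. Let $\mathcal M$ be the spatial maximal function. Poincar\'e's inequality gives $|V|\le Cs\,\mathcal M|\nabla V|+Cs^{-\sigma/2}$. Optimizing in $s$, as in Hedberg's argument, we find
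\[
|V|\le C(1+\mathcal M|\nabla V|)^{\sigma/(2+\sigma)} .
\]
Hence $V\in L^q$ for all $q<\infty$.

By Morrey's lemma, $b$ is H\"older continuous in space, uniformly in time. As $\phi\in C_tL^2$, both $b$ and $a$ are continuous. The equation $\partial_tb-a\Delta b=-u\cdot G-a\Delta j$ now gives $b,\phi\in W^{2,1}_q$ for all $q$. In particular, $\nabla\phi$ is H\"older continuous.

Let $\omega=\curl(\rho u)$ and $\lambda=\nu/(2\rho)$. We use the identities
\[
\dv(\nu Du)=-\tfrac12\curl(\nu\curl u)+(\nabla u)^T\nabla\nu,\qquad\rho\curl u=\omega-\nabla\rho\times u .
\]
The curl of the momentum equation then takes the form
\[
\partial_t\omega-\Delta(\lambda\omega)=\dv\mathcal G,\qquad|\mathcal G|\le\Theta(1+|\nabla u|),\qquad\Theta\in\bigcap_{q<\infty}L^q .
\]
Suppose that $\nabla u\in L^p$ with $p\ge2$, and mollify this equation in space. Since $\lambda$ is Lipschitz in space, the commutator $\nabla(\lambda\omega)_\varepsilon-\lambda\nabla\omega_\varepsilon$ is bounded in $L^p$. The gradient estimate for $\partial_t-\dv(\lambda\nabla\,\cdot)$ gives $\nabla\omega\in L^{\tilde p}$ for all $\tilde p<p$.

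By parabolic embedding, $\omega\in L^{p^*}$ whenever $1/p^*>1/p-1/5$, and $\omega$ is H\"older continuous if $p>5$. The div-curl estimate transfers the integrability of $\omega$ to $\nabla u$. Starting from $p=2$, after three steps $\omega$ is H\"older continuous. It follows that $u\in L^\infty_tC^{1,\beta}_x$ for some $\beta>0$, and that $\nabla\omega,\nabla^2u\in L^q$ for all $q$. The weak continuity of $u$ in time gives the continuity of $u$ and $\nabla u$.
\end{proof}

\noindent\textbf{Decay of large energy.}
Estimate \eqref{Cc} is superlinear in $A$ and is of no use when $A$ is large. The next estimate is linear in $A$.

\begin{lemma}\label{large}
If $E(r)+H_G(r)+r^2\le\varepsilon^2$ with $\varepsilon\le1/2$, then for $\theta\le1/4$
\[
A(\theta r)\le C_1\theta^{2\gamma}A(r)+C_1\theta^{-1}\varepsilon\big(1+A(r)\big).
\]
\end{lemma}

\begin{proof}
Rescale to $Q_1$. Put $\Lambda=1+A(r)$ and $h=\varepsilon/\Lambda$. For a.e.\ $t\in(-\frac14,\frac14)$, choose a nonexceptional time $s\in(t-h,t)$ such that
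\[
\|\nabla u(s)\|^2+\|G(s)\|^2\le2\varepsilon^2/h=2\varepsilon\Lambda .
\]
Let $\cc$ be the mean of $u(s)$ over $B_1$. By Poincar\'e's inequality and \eqref{zest}, $\|w(s)\|^2\le C\varepsilon\Lambda$. Moreover, $|\cc|^2+m^2\le CA(r)$ at almost all times, and
\[
\int_s^tN^2\le C(h\Lambda+\varepsilon^2)\le C\varepsilon .
\]
By \eqref{F1}, $|\mathcal F|\le C\Lambda N^2$. The right side of \eqref{FG} is at most $CN^2$. Integration from $s$ to $t$ gives
\[
\|w(t)\|^2+\|\chi G(t)\|^2\le C\varepsilon\Lambda .
\]
In $B_{1/2}$ we have $u=\cc+w-z$. The Morrey bound in \eqref{zest} therefore yields
\[
\int_{B_\theta}|V(t)|^2\le C\big(\theta^3+\theta^{1+2\gamma}\big)A(r)+C\varepsilon\Lambda .
\]
Divide by $\theta$.
\end{proof}

\noindent\textbf{Proof of (ii).}
Fix $\theta$ with $C_1\theta^{2\gamma}\le1/4$, and let $\varepsilon\le\min(\frac12,\theta/(4C_1))$. We have $H_G\le C(r^{-1}\iint_{Q_r}|G|^4)^{1/2}$. So if $\varepsilon_1$ is small, \eqref{crit} implies the hypothesis of Lemma \ref{large} for all small $r$. Consequently
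\[
A(\theta r)\le\tfrac12A(r)+C_1\theta^{-1}\varepsilon .
\]
Iterating, we find radii at which $Y\le3C_1\theta^{-1}\varepsilon+\varepsilon^2$. For small $\varepsilon$, Proposition \ref{eps} shows that $X_0$ is regular.

The function $\mathfrak e=|\nabla V|^2+|G|^4$ is locally integrable. At each singular point with $t>\tau$, there are arbitrarily small cylinders with $r\le\varepsilon_1^{-1}\iint_{Q_r}\mathfrak e$. Let $K$ be a compact set of such points. By Vitali's covering lemma,
\[
\mathcal P^1(K)\le5\varepsilon_1^{-1}\iint_O\mathfrak e
\]
for every open set $O\supset K$. Hence $\mathcal P^1(K)$ is finite, so $K$ is Lebesgue null. Shrinking $O$ then gives $\mathcal P^1(K)=0$. \qed

\section{Proof of Theorem \ref{T3}: Type I singularities}

Assume \eqref{typeI}, so that $A_u(r)\le K$ for small $r$. Constants may now depend on $K$. Only the inequalities \eqref{LEI} near $X_0$ will be used.

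\smallskip\noindent\textbf{All scaled energies are bounded.}
Testing the rescaled phase equation with $\chi^2\phi$ gives $H_G(r/2)\le C$. So $H$ is bounded.

Next we refine \eqref{F1} for $\cc=0$. Since $m\le C$ and $\|G\|^2\le CN$, we have $\|V\|\le C(1+N)^{1/2}$. Lemma \ref{corr} then gives
\[
\big\|(|V|+r)z\big\|+\|z\|_{H^1}\le Cm(1+N)^{1-\gamma/2}.
\]
Also, $\|u\|_4\|M\|_4\le C(1+N)^{7/4}$. The termwise estimates that led to \eqref{F1} now yield $|\mathcal F|\le Cm(1+N)^{2-\gamma/2}$. By H\"older's inequality in time,
\begin{equation}\label{sub}
E_u(r/2)\le CH_u(r)^{\gamma/4}\big(1+E(r)\big)^{1-\gamma/4}.
\end{equation}
Combining this with \eqref{Cb} at radius $r/2$, we obtain $E(r/4)\le C(1+E(r))^{1-\gamma/8}$. Therefore $E$ is bounded as $r\to0$. By \eqref{Cb}, so is $A$.

\smallskip\noindent\textbf{Continuity of the phase field.}
We use Moser's logarithmic argument (see \cite{NU} for solenoidal drifts). In rescaled variables,
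\[
\partial_t\phi+u\cdot\nabla\phi-\dv(a\nabla\phi)=-\Delta j,\qquad|\Delta j|\le C_0r^2,
\]
and $u$ is bounded in $L^\infty L^2\cap L^{10/3}_{t,x}$. Let $o=\osc_{Q_1}\phi+2C_0r^2$. The two functions
\[
o^{-1}\big(\phi-\inf_{Q_1}\phi+C_0r^2(1+t)\big),\qquad o^{-1}\big(\sup_{Q_1}\phi-\phi+C_0r^2(1+t)\big)
\]
are supersolutions of the homogeneous equation, with values in $[0,1]$. At $t=-\frac12$ their sum is at least $\frac12$. So one of them, say $g$, has $\chi^2$-weighted mean at least $\frac14$ at that time. Caccioppoli's inequality for $1-g$ bounds $\nabla g$ in $L^2$ on the support of $\chi$, for $t>-\frac12$. Testing with $\chi^2$ shows that the mean stays above $\frac18$ on $(-\frac12,-\frac12+h)$, with $h\le\frac14$ independent of $r$. During this time, $\{g\ge1/16\}$ carries at least $1/16$ of the weight.

For $0<\eta<1$, the function $\ell=\ln(2/(g+\eta))$ is a nonnegative subsolution, and
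\[
\ddt\int\chi^2\ell+c\int\chi^2|\nabla\ell|^2\le C(1+\|u\|^2)\le C .
\]
On the short interval, the weighted Poincar\'e inequality shows that the weighted mean $\overline\ell$ satisfies
\[
\overline\ell{}'+c(\overline\ell-\ln32)_+^2\le C .
\]
Thus $\overline\ell(-\frac12+h)\le C$, independently of $\eta$. It follows that $\ell$ is bounded in $L^2(Q_{1/2})$.

Moser's iteration applies to $\ell$. Indeed, when we test with a cutoff $\zeta^2$ times $\ell^{2p-1}$, the drift contributes at most $C\|\nabla\zeta\|_\infty\|u\|_{10/3}\|\ell^p\|^2_{20/7}$ in space-time norms, and $20/7<10/3$. We conclude that $\ell\le C$ in $Q_{1/4}$. Letting $\eta\to0$ gives
\[
\osc_{Q_{r/4}}\phi\le(1-c)\osc_{Q_r}\phi+Cr^2
\]
in the original variables. Hence $\phi$ has an essential limit $\phi_*$ at $X_0$.

\smallskip\noindent\textbf{Proof of (i).}
Let $(u_n,\phi_n)$ be the rescalings by $r_n$. On each $Q_R$, the sequence $\phi_n$ tends uniformly to $\phi_*$, and $V_n$ is bounded in $L^\infty L^2\cap L^2H^1$. By interpolation, $G_n\to0$ in $L^2$. Let $U$ be a weak limit of $u_n$.

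As in \eqref{curlconv}, $\Delta(u_n-U)\to0$ in $L^2H^{-2}$ on each $Q_R$. For $R\ge2L$, inequality \eqref{harm} and the bound on $A_u$ give
\[
\limsup_n\iint_{Q_L}|u_n-U|^2\le CL^2(L/R)^3R .
\]
Letting $R\to\infty$, we obtain strong convergence. Passing to the limit in the momentum equation gives \eqref{NS}.

Suppose that $U$ is bounded near the origin. Then $\limsup_nH(sr_n)\le Cs^2$ for small $s$. By \eqref{sub} and \eqref{Cb}, $\limsup_nE(sr_n/4)\le Cs^{\gamma/4}$. So for any $\varepsilon>0$, the hypothesis of Lemma \ref{large} holds at some small radius $r$. Since $A$ is bounded,
\[
Y(\theta r)\le C\theta^{2\gamma}+C\theta^{-1}\varepsilon .
\]
Choose first $\theta$ and then $\varepsilon$ small. Proposition \ref{eps} shows that $X_0$ is regular, a contradiction.

\smallskip\noindent\textbf{Proof of (ii).}
Since $\|u\|_4^2\le\|u\|_3\|u\|_6$, we have $u\in L^4_{\rm loc}(B\times I)$. By Lemma \ref{ident}, \eqref{LEI} holds there. H\"older's inequality gives \eqref{typeI} at every point of $B\times I$.

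If some point were singular, part (i) would provide a solution $U\in L^\infty(\R;L^3(\R^3))$ of \eqref{NS}, with $\nabla U\in L^2_{\rm loc}$, that is unbounded near the origin. Set $P=\rho(\phi_*)\sum R_iR_k(U_iU_k)\in L^\infty L^{3/2}$, where $R_i$ are the Riesz transforms. With this pressure, the left side of \eqref{NS} is curl-free and divergence-free. After mollification in space and time it lies in $L^3+L^{3/2}$, so it vanishes.

By \cite[Theorem 1.4]{ESS}, a distributional Navier--Stokes solution with $U\in L^\infty L^3\cap L^2H^1$ and $P\in L^{3/2}$ in a cylinder is H\"older continuous in its interior. This contradicts the unboundedness of $U$. \qed

\end{document}
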